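\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,xspace,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ncl}{\textsc{NCL}\xspace}
\newcommand{\ctoc}{\textsc{C2C}\xspace}
\newcommand{\ctoe}{\textsc{C2E}\xspace}
\newcommand{\andsc}{\textsc{and}\xspace}
\newcommand{\orsc}{\textsc{or}\xspace}
\newcommand{\andorsc}{\textsc{and/or}\xspace}
\newcommand{\lookup}{\textsc{Lookup}\xspace}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\Aini}{A_{\mathrm{ini}}}
\newcommand{\Atar}{A_{\mathrm{tar}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\title{Kernelization Bounds for Graph Constraint Logic}
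\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hatanaka, Hommelsheim, Ito, Kobayashi, M\"uhlenthaler and Suzuki proved that non-deterministic constraint logic (\ncl) is fixed-parameter tractable in the number of \orsc vertices and in the number of weight-two edges. They asked whether these parameters admit polynomial kernels. We answer both questions. For \andorsc graphs with $k$ \orsc vertices we give a kernel with $O(k^2)$ vertices and show that the exponent is optimal. For constraint graphs with $k$ weight-two edges, the two standard versions of \ncl behave differently. Deciding whether a given edge can be reversed has a deterministic polynomial kernel. Deciding whether a given configuration can be reached has no polynomial kernel, although it has a polynomial Turing kernel. These lower bounds assume only $\NP\ne\PSPACE$.
\end{abstract}

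\section{Introduction}

Non-deterministic constraint logic (\ncl), due to Hearn and Demaine~\cite{HD}, is a standard starting point for $\PSPACE$-hardness proofs for puzzles and reconfiguration problems. It is played on a graph whose edges are \emph{red} (weight one) or \emph{blue} (weight two). A \emph{configuration} orients the edges so that each vertex receives weight at least two, and a move reverses one edge. The problem \emph{configuration-to-configuration} (\ctoc) asks whether one given configuration can be reached from another. The problem \emph{configuration-to-edge} (\ctoe) asks whether a given edge can eventually be reversed. Both are $\PSPACE$-complete already on \emph{\andorsc graphs}. In these graphs each vertex has either three blue edges (an \orsc vertex) or one blue and two red edges (an \andsc vertex).

Hatanaka et al.~\cite{HHIKMS} showed that both problems are fixed-parameter tractable in each of four parameters: the numbers of \andsc vertices, \orsc vertices, red edges and blue edges. For \andsc vertices and red edges they found linear kernels. For the other two parameters their algorithms take time $2^{O(k)}\cdot\mathrm{poly}(n)$, which gives kernels of exponential size, and they left the existence of polynomial kernels open. We settle this for both parameters and both problems.

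\paragraph*{Our Contribution}

\begin{table}[t]
\centering
\caption{Kernels for \ncl. Upper bounds count vertices and edges. Lower bounds count bits, concern deterministic algorithms, and hold for every $\eps>0$ unless $\NP=\PSPACE$.\label{tab:overview}}
\begin{tabular}{l|l|l|l}
\toprule
Parameter $k$ & \ctoc & \ctoe & Reference\\
\midrule
\# of \andsc vertices & $O(k)$ & $O(k)$ & \cite{HHIKMS}\\
\# of red edges & $O(k)$ & $O(k)$ & \cite{HHIKMS}\\
\# of \orsc vertices & $O(k^2)$, not $O(k^{2-\eps})$ & $O(k^2)$, not $O(k^{2-\eps})$ & Thm.~\ref{thm:or}\\
\# of blue edges & no polynomial kernel; & $O(k^4)$, not $O(k^{2-\eps})$; & Thm.~\ref{thm:blue}\\
 & polynomial Turing kernel & $O(k^3)$ randomized & \\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab:overview} lists the results. For \orsc vertices, the kernel comes from projecting a 2-CNF formula onto $O(k)$ variables. The lower bound is harder. It requires storing almost $k^2$ bits in a graph with only $k$ \orsc vertices, although the usual gadgets for conjunction and fan-out each consume an \orsc vertex. We store them in a schedule of telephone calls, in the sense of gossip theory, since a call can be built from \andsc vertices alone.

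For blue edges, the red part of the graph acts as a flow network with $O(k)$ terminals. Shrinking this network gives the kernel for \ctoe. For \ctoc this is not enough, because the target configuration may require many red cycles to be reversed, each under its own condition. We show that these conditions cannot be compressed. Under a nondeterministic version of the exponential time hypothesis, even the kernel size $2^{O(k)}$ is optimal (Corollary~\ref{cor:exp}).

All lower bounds come from one argument. A small kernel lets a nondeterministic algorithm shorten any long list of candidates for the result of a polynomial-space computation, and this forces $\NP=\PSPACE$.

One quantitative gap remains: for \ctoe parameterized by blue edges we do not determine the best exponent.

\paragraph*{Related Work}

Van der Zanden~\cite{Zanden} studied \ncl parameterized by treewidth, degree and transformation length. From~\cite{HHIKMS} we take the view of \andsc vertices as binary constraints, and two lemmas on reorienting red edges. The connectivity argument for 2-CNF formulas follows Gopalan et al.~\cite{GKMP}. The kernel for blue edges uses the cut-covering lemma of Kratsch and Wahlstr\"om~\cite{KW20}, recently derandomized by Koana and Kumabe~\cite{KK}. Related degree reductions appear in work of Eiben, Sharma and Wahlstr\"om~\cite{ESW}.

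Kernel lower bounds are usually proved by composition, assuming $\coNP\not\subseteq\NP/\mathrm{poly}$~\cite{FS,DvM}. Fomin and Golovach~\cite{FG} recently weakened this assumption to $\NP\ne\coNP$ for deterministic compositions. Each of these assumptions implies $\NP\ne\PSPACE$. Our argument combines pigeonhole counting, in the spirit of Fortnow and Santhanam~\cite{FS}, with the idea of Cai and Hemachandra~\cite{CH} that arithmetization can single out the correct entry of a short list. Witteveen, Bottesch and Torenvliet~\cite{WBT} separated several kinds of Turing kernels using problems constructed for that purpose.

The possible outcomes of call schedules form the gossip monoid~\cite{BDF,FJK}. Our schedules are built recursively from the induced matchings of Alon, Moitra and Sudakov~\cite{AMS}, which rest on Behrend's convexity argument~\cite{Behrend}. As a by-product, they show that the gossip monoid on $n$ points has $2^{n^{2-o(1)}}$ elements.

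\paragraph*{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:tools} simulates circuits by constraint graphs and proves the general lower-bound lemma. Sections~\ref{sec:or} and~\ref{sec:blue} treat \orsc vertices and blue edges, respectively. Section~\ref{sec:conclusion} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

As in~\cite{HHIKMS}, constraint graphs may have loops and parallel edges. An orientation chooses a head for each edge, and parallel edges are distinguished from one another. A loop counts twice towards the degree of its vertex and once towards its in-weight. The arc $(u,v)$ has tail $u$ and head $v$. A configuration is \emph{reachable} from another if it is obtained by reversing one edge at a time, passing only through configurations. This is an equivalence relation. An edge is \emph{movable} if it takes both directions among the configurations reachable from the initial one. We write $(G,\Aini,\Atar)$ for an instance of \ctoc and $(G,\Aini,e^*)$ for an instance of \ctoe; the latter asks whether $e^*$ is movable.

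A \emph{compression} of size $f(k)$ is a deterministic polynomial-time many-one reduction, to an arbitrary language, whose output has at most $f(k)$ bits. A \emph{kernel} is a compression to the problem itself. A \emph{polynomial Turing kernel} solves the problem in polynomial time using an oracle for instances of size $k^{O(1)}$. We assume $k\ge1$ throughout. Brackets $[\,\cdot\,]$ denote truth values.

\section{From circuits to lower bounds}\label{sec:tools}

\subsection{Networks}

We use a variant of the circuit gadgets of~\cite{HD}. A \emph{network} is an acyclic arrangement of gates in which every wire has one producer and one consumer. Each literal $x$ or $\bar x$ produces one wire. There are four kinds of gates.
\begin{itemize}
\item An \emph{\orsc gate} has two inputs and outputs their disjunction.
\item A \emph{call} has two inputs and two outputs, both equal to the conjunction of the inputs.
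\item A \emph{cap} either produces the constant $1$ or absorbs a wire.
\item The unique \emph{anchor} absorbs the output wire, whose value we denote by $F$.
\end{itemize}
A call with a cap gives a conjunction or a fan-out. By De Morgan's laws, every Boolean circuit therefore becomes a network of linear size. We pass each literal through a fan-out, so that $x$ and $\bar x$ have different consumers. When one network is used as a part of another, its anchor is omitted, and the fan-outs supplying it with literals count as part of it.

A network defines an \andorsc graph. Every wire is a blue edge, and the wires of $x$ and $\bar x$ are one and the same edge, the \emph{edge of $x$}. An \orsc gate is an \orsc vertex. A call is a red four-cycle of \andsc vertices; its inputs end at two opposite vertices and its outputs start at the other two. A cap is an \orsc vertex with a blue loop, and the anchor is an \andsc vertex with a red loop. Note that \emph{calls contain no \orsc vertices}.

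A wire is \emph{on} if it points to its consumer, and \emph{off} otherwise. A configuration \emph{induces} the assignment whose true literals are those with their wire on. In every configuration the following rules hold:
\begin{quote}
The wire of the anchor is on. If the output of an \orsc gate is on, so is one of its inputs. If an output of a call is on, so are both inputs.
\end{quote}
For the last rule, the output vertex needs both of its red edges, so each input vertex needs its blue edge. Caps impose no condition.

For an assignment $a$, let $a^x$ be the valuation that gives both $x$ and $\bar x$ the value $0$ and otherwise agrees with $a$. We call $x$ \emph{free} at $a$ if $F(a^x)=1$.

\begin{lemma}\label{lem:network}
The graph of a network has the following properties.
\begin{enumerate}
\item[(a)] In a configuration inducing $a$, every wire that is on has value $1$ under $a$.
\item[(b)] If $F(a)=1$, there is a configuration $A(a)$ in which exactly the wires of value $1$ are on. It is reachable from every configuration inducing $a$.
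\item[(c)] One configuration is reachable from another if and only if their assignments are joined by a sequence of flips of free variables.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the rules by induction along the network.

For (b), switch on exactly the wires of value $1$. Direct the red edges of a call towards its output vertices if its outputs have value $1$, and towards its input vertices otherwise. This is a configuration $A(a)$. Given any configuration inducing $a$, process the gates in topological order. Wires of value $0$ are off by (a). The output of a cap can be switched on, and so can the output of an \orsc gate of value $1$. At a call of value $1$, both inputs are already on, so we can turn the red edges towards the output vertices and then switch on the outputs. At a call of value $0$, both outputs are off, so we can turn the red edges towards the input vertices. We end at $A(a)$.

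For (c), consider a move that reverses the edge of $x$. The consumers of $x$ and $\bar x$ are different gates, and each is satisfied without this edge either before or after the move. So the rules hold with both wires regarded as off, and induction gives $F(a^x)=1$. Conversely, suppose $F(a^x)=1$. The orientation defined in (b) for the valuation $a^x$ is a configuration for both directions of the edge of $x$. Together with (b), this proves (c).
\end{proof}

\subsection{Machines}

A \emph{machine} of size $s$ consists of a Boolean circuit $\sigma\colon\{0,1\}^n\to\{0,1\}^n$ of size at most $s$, where $s\ge\max\{n,2\}$, and a string $u_0$ such that $u_0,\sigma(u_0),\sigma^2(u_0),\dots$ reaches a fixed point $u^*$. We call $u^*$ the \emph{result}. If a fixed Turing machine halts on a given input within space $S$, including the input, then the usual encoding of its configurations gives a machine of size $O(S)$ whose result begins with the output.

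\begin{lemma}\label{lem:machine}
Given a machine of size $s$ and networks $\Theta_1,\dots,\Theta_p$ in the variables $y=(y_1,\dots,y_n)$, one can construct in polynomial time a network consisting of the $\Theta_i$ and $O(s+p)$ further gates, together with a configuration $A_0$ and wires $\pi_1,\dots,\pi_p$, called \emph{ports}, such that:
\begin{enumerate}
\item[(a)] every port is absorbed by a cap and is off in $A_0$;
\item[(b)] if $\Theta_i(u^*)=0$, then $\pi_i$ is off in every configuration reachable from $A_0$;
\item[(c)] in some configuration reachable from $A_0$, all ports with $\Theta_i(u^*)=1$ are on.
\end{enumerate}
\end{lemma}

\begin{proof}
The variables are $y$, a second vector $z=(z_1,\dots,z_n)$, and a bit $\mu$. Put $\Delta(y)=\bigwedge_i(y_i\vee\bar y_i)$, and let $\Psi(y,z)$ be a network computing $[z\in\{y,\sigma(y)\}]$. Define
\[
F=(\mu\wedge\Delta(y))\vee(\bar\mu\wedge\Delta(z))\vee(\Delta(y)\wedge\Delta(z)\wedge\Psi(y,z)),
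\qquad
\pi_i=\mu\wedge[\sigma(y)=y]\wedge\Theta_i(y).
\]
Every assignment $(\mu,y,z)$ satisfies $F$. The variables $y_i$ are free exactly when $\mu=0$, the variables $z_i$ exactly when $\mu=1$, and $\mu$ exactly when $\Psi(y,z)=1$. Let $A_0=A(0,u_0,u_0)$. Then (a) holds.

Define the \emph{state} of an assignment to be $y$ if $\mu=1$, and $z$ if $\mu=0$. A flip of a free variable either preserves the state or moves it between some $u$ and $\sigma(u)$. Hence every reachable state leads to $u^*$ under iteration of $\sigma$, and $u^*$ is the only reachable state fixed by $\sigma$. Now (b) follows from Lemma~\ref{lem:network}(a). Finally, flips of free variables lead from $(0,u,u)$ through $(1,u,u)$, $(1,u,\sigma(u))$ and $(0,u,\sigma(u))$ to $(0,\sigma(u),\sigma(u))$. So $A(1,u^*,u^*)$ is reachable, which proves (c).
\end{proof}

\subsection{Compressing a table}

An instance of \lookup consists of a machine of size $s$, a number $\ell\le n$, and a set $B\subseteq\{0,1\}^\ell$. The first $\ell$ bits of the result form the \emph{pointer}. The question is whether the pointer lies outside $B$. We write $N=2^\ell$.

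\begin{lemma}\label{lem:prune}
Suppose that, for constants $c,\delta>0$, an algorithm running in time polynomial in $s$ and $N$ maps each instance of \lookup to a string of at most $s^cN^{1-\delta}$ bits, and never gives a yes-instance and a no-instance the same image. Then $\NP=\PSPACE$.
\end{lemma}

\begin{proof}
\emph{Step 1: short lists.} Let $g$ be a function computable in polynomial space whose output length is polynomial and computable in polynomial time. We give a nondeterministic polynomial-time procedure that has an accepting run on every input $x$, and that on every accepting run outputs a list containing $g(x)$. The length of the list is bounded by a polynomial in $|x|$. We may assume that $|x|$ is large.

Let $g_{\le j}(x)$ be the first $j$ bits of $g(x)$. For every $\ell\le|x|$ and every linear map $h\colon\mathbb F_2^j\to\mathbb F_2^\ell$, we can construct a machine with pointer $h(g_{\le j}(x))$. Its size is bounded by one fixed polynomial $s$ in $|x|$. Choose $N=2^\ell$, polynomial in $|x|$, with $s^cN^{1-\delta}\le N/2-1$.

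We maintain a set $\cL\subseteq\{0,1\}^j$ containing $g_{\le j}(x)$, starting with $j=0$. If $|\cL|<N$, we extend each string in both ways and increase $j$, or stop if the strings have full length. If $|\cL|\ge N$, we guess a linear map $h$ and distinct sets $B,B'\subseteq h(\cL)$. We check that the two instances of \lookup have the same image, and reject otherwise. The two instances then have the same answer, so the pointer is not in the symmetric difference $B\mathbin\triangle B'$. We delete from $\cL$ all strings that $h$ maps into $B\mathbin\triangle B'$. At least one string is deleted, and $g_{\le j}(x)$ survives.

A successful guess exists. Fix $N$ strings of $\cL$. For a random $h$, the expected number of ordered pairs of them with equal value, including the diagonal, is less than $2N$. By the Cauchy--Schwarz inequality, some $h$ has $|h(\cL)|\ge N/2$. Then $h(\cL)$ has at least $2^{N/2}$ subsets, while there are fewer than $2^{N/2}$ possible images.

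\emph{Step 2: choosing from the lists.} We use the following properties of Shen's protocol~\cite{Shen} for a closed quantified Boolean formula $\Phi$ of length $n$. The protocol has $t\le n^{O(1)}$ rounds and works over any prime field $\mathbb F_p$. For challenges $r_1,\dots,r_t\in\mathbb F_p$, the honest prover sends univariate polynomials $g_1,\dots,g_t$ of degree at most $D\le n^{O(1)}$. The polynomial $g_i$ is computable in polynomial space from $\Phi,p,r_1,\dots,r_{i-1}$. Given $\Phi$, $p$ and the challenges, one can compute in polynomial time
\begin{itemize}
\item the value $g_t(r_t)$;
\item the value $g_{i-1}(r_{i-1})$ from $g_i$; and
\item the truth value of $\Phi$ from $g_1$.
\end{itemize}

Guess a prime $p$ with $n+1$ bits and verify that it is prime. For $i=1,\dots,t$, use Step~1 to obtain a list of at most $L=n^{O(1)}$ polynomials of degree at most $D$ that contains $g_i$. Then choose $r_i$ so that the listed polynomials take pairwise distinct values at $r_i$. At most $DL^2$ choices are bad, and $DL^2<p$ for large $n$. Now $g_t(r_t)$ identifies $g_t$ in its list. This gives $g_{t-1}(r_{t-1})$, which identifies $g_{t-1}$, and so on. Every accepting run thus finds the truth value of $\Phi$. Hence $\NP=\PSPACE$.
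\end{proof}

\section{\ncl parameterized by the number of \orsc vertices}\label{sec:or}

\begin{theorem}\label{thm:or}
On \andorsc graphs with $k$ \orsc vertices, \ctoc and \ctoe have compressions of size $O(k^2)$ and kernels with $O(k^2)$ vertices. Unless $\NP=\PSPACE$, neither has a compression of size $O(k^{2-\eps})$ for any $\eps>0$.
\end{theorem}

We prove the upper bound in Section~\ref{sec:orkernel}. Section~\ref{sec:gossip} shows how to store a table using few \orsc vertices, and Section~\ref{sec:orlower} derives the lower bound.

\subsection{The kernel}\label{sec:orkernel}

Regard each non-loop edge as a Boolean variable. An \andsc vertex with a loop requires its blue edge to point inwards. Any other \andsc vertex requires, for each of its two red edges, that this edge or the blue edge point inwards. Let $\varphi$ be the 2-CNF formula of these requirements. Each loopless \orsc vertex gives a clause on three distinct variables; let $\psi$ be the conjunction of these clauses. The configurations are the solutions of $\varphi\wedge\psi$.

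Form the implication digraph, with arcs $\bar\lambda\to\lambda'$ and $\bar\lambda'\to\lambda$ for each two-literal clause $\lambda\vee\lambda'$ of $\varphi$. A directed cycle involves at least two variables, and all its literals have the same value in any solution. So a variable with a literal on a cycle is not movable. We answer ``no'' if $\Aini$ and $\Atar$ differ on such a variable, or if $e^*$ is such a variable or a loop. Otherwise we substitute the initial values of these variables in $\varphi$ and $\psi$. From now on the implication digraph is acyclic.

Any solution $a$ of $\varphi$ can now be turned into any other solution $a'$, through solutions of $\varphi$, by flipping each differing variable exactly once. Indeed, let $\Lambda$ be the set of literals that are false in $a$ and true in $a'$, and choose $\lambda\in\Lambda$ with no arc to $\Lambda$. Every out-neighbor of $\lambda$ is true in $a'$, hence also in $a$. Moreover, $\bar\lambda$ is not a unit clause. So making $\lambda$ true in $a$ gives a solution, and we continue by induction.

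Let $K$ consist of the remaining variables whose edges meet an \orsc vertex, together with $e^*$ in the case of \ctoe. Then $|K|\le3k+1$. Eliminate the other variables from $\varphi$ by resolution, discarding tautologies and repeated clauses. In polynomial time this gives a 2-CNF formula $\varphi_K$ whose solutions are exactly the restrictions to $K$ of solutions of $\varphi$. Put $\chi=\varphi_K\wedge\psi$.

Every reconfiguration sequence restricts to a walk through solutions of $\chi$. Conversely, let $b,b'$ be solutions of $\chi$ that differ in at most one variable, and let $a,a'$ be any solutions of $\varphi$ extending them. Along the sequence from $a$ to $a'$ constructed above, the restriction to $K$ is always $b$ or $b'$, so $\psi$ holds throughout. Hence two configurations are reachable from each other if and only if their restrictions are connected by single flips through solutions of $\chi$.

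The formula $\varphi_K$ can be stored in $O(k^2)$ bits and $\psi$ in $O(k\log k)$ bits. This is the compression. For the kernel, turn $\chi$ into a network with $O(k^2)$ gates, clause by clause. No clause contains both literals of a variable. So a variable is free at a solution exactly when flipping it gives another solution. By Lemma~\ref{lem:network}, the graph of this network, with the configurations corresponding to $\Aini$ and $\Atar$ or with the edge of $e^*$, is an equivalent instance.

\subsection{Tables with few \orsc vertices}\label{sec:gossip}

\begin{lemma}\label{lem:table}
Fix $\eta>0$. Given a function $\tau\colon\{0,1\}^\ell\to\{0,1\}$ and $N=2^\ell$, one can construct in time polynomial in $N$ a network that computes $\tau$ and whose graph has $O(N^{1/2+\eta})$ \orsc vertices.
\end{lemma}

\begin{proof}
A \emph{schedule} consists of a set of \emph{lines} and a sequence of calls, each between two lines. A line \emph{informs} itself and every line to which it is joined by a chain of calls in increasing order of time. Read as a network, a schedule gives each line a final value equal to the conjunction of the initial values of the lines that inform it. Since calls contain no \orsc vertices, our aim is to encode $\tau$ in a schedule with few lines.

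\emph{Induced matchings.} Let $d$ be a large constant, $Q=\{1,\dots,2^d\}^d$ and $M=|Q|=2^{d^2}$. Squared Euclidean distances in $Q$ take at most $d4^d$ values. So there is a set $P\subseteq Q\times Q$ of pairs, all at the same distance, with $|P|=2^\kappa\ge M^2/(2d4^d)$ for an integer $\kappa$. The \emph{class} of $(v,w)\in P$ is $v+w$. There are at most $Y=2^dM$ classes. As $d$ grows, $(\log_2Y)/\kappa$ tends to $1/2$. Fix $d$ so that this ratio is less than $1/2+\eta$. As in~\cite{AMS}, the classes are induced matchings:
\begin{equation}\label{eq:induced}
\text{if $(v,w'),(v',w)\in P$ have the same class and $(v,w)\in P$, then $v=v'$ and $w=w'$.}
\end{equation}
Indeed, $v+w'=v'+w$ implies that $v-w$ is the midpoint of $v-w'$ and $v'-w$. These three vectors have equal length, so they coincide.

\emph{The schedule.} Regard $P^r$ as a subset of $Q^r\times Q^r$. We claim that for every $f\colon P^r\to\{0,1\}$ there is a schedule with input lines indexed by $Q^r$, output lines indexed by $Q^r$, and $\omega_r$ work lines, such that for all $(\bv,\bw)\in P^r$,
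\[
\text{input $\bv$ informs output $\bw$}\iff f(\bv,\bw)=1.
\]
Here $\omega_0=0$ and $\omega_r=2|P|M^{r-1}+Y\omega_{r-1}$.

For $r=0$ there is one input and one output, and we let them call if $f=1$. For $r\ge1$, write the inputs as $(v,\bv)$ and the outputs as $(w,\bw)$, with $v,w\in Q$ and $\bv,\bw\in Q^{r-1}$. For each $e\in P$, take two bundles $I_e$ and $O_e$ of work lines, both indexed by $Q^{r-1}$. For each class, take one bundle of $\omega_{r-1}$ work lines. The schedule has three phases.
\begin{enumerate}
\item For all $e=(v,w)\in P$ and all $\bv$, input $(v,\bv)$ calls line $\bv$ of $I_e$.
\item For each $e\in P$ in turn, run the schedule for $f(e,\cdot)$ with inputs $I_e$ and outputs $O_e$, using the bundle of the class of $e$ as its work lines.
\item For all $e=(v,w)\in P$ and all $\bw$, line $\bw$ of $O_e$ calls output $(w,\bw)$.
\end{enumerate}
The calls of Phase~1 form disjoint stars centered at the inputs. Those of Phase~3 form disjoint stars centered at the outputs. So input $(v,\bv)$ informs output $(w,\bw)$ if and only if, within Phase~2, line $\bv$ of some $I_e$ with $e=(v,w')$ informs line $\bw$ of some $O_{e'}$ with $e'=(v',w)$. Different classes use disjoint lines in Phase~2, so $e$ and $e'$ have the same class. If $(v,w)\in P$, then~\eqref{eq:induced} gives $e=e'=(v,w)$. In Phase~2, the bundles $I_e$ and $O_e$ take part only in the run for $e$. The chain of calls therefore begins and ends in that run, and so lies entirely within it. The claim follows by induction.

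Since $M\le Y$, we have $\omega_r\le2|P|rY^{r-1}$. So there are $O(rY^r)$ lines, and the number of calls is $2^{O(r)}$.

\emph{The network.} Let $r=\lceil\ell/\kappa\rceil$. Pad each $\alpha\in\{0,1\}^\ell$ with zeros and read it in blocks of $\kappa$ bits as an element $(\bv(\alpha),\bw(\alpha))$ of $P^r$. Take the schedule for a function $f$ that equals $1-\tau(\alpha)$ on these elements. Give input $\bv$ the initial value $[\bv(\alpha)\ne\bv]$, and all other lines the initial value $1$. If $o_\bw$ is the final value of output $\bw$, then $o_{\bw(\alpha)}=\tau(\alpha)$. Hence
\[
\tau(\alpha)=\bigvee_{\bw\in Q^r}\bigl([\bw(\alpha)=\bw]\wedge o_\bw\bigr).
\]
Each bracket needs $O(r)$ gates, and each line needs at most two caps. The number of \orsc vertices is $O(rY^r)=O(N^{1/2+\eta})$.
\end{proof}

\subsection{The lower bound}\label{sec:orlower}

We may assume $\eps\le1$. Put $\eta=\eps/4$. Given an instance of \lookup, use Lemma~\ref{lem:table} to build a network $\Theta$ that tests whether the first $\ell$ bits of $y$ lie outside $B$. Apply Lemma~\ref{lem:machine} to obtain a network with output $F$ and one port $\pi$. Add a variable $x$ and replace $F$ by $F\wedge(x\vee\bar x\vee\pi)$.

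The old variables are free exactly when they were before, and $x$ is free exactly when $\pi$ has value $1$. By Lemmas~\ref{lem:network} and~\ref{lem:machine}, $x$ can be flipped if and only if the \lookup instance is a yes-instance. After flipping it, we can restore all other variables. This gives an equivalent instance of \ctoe, whose target is the edge of $x$. It also gives an equivalent instance of \ctoc, whose two configurations induce assignments differing only in $x$.

The number of \orsc vertices is $k=O(s+N^{1/2+\eta})$, so $k^{2-\eps}=O(s^2N^{1-\eps^2/4})$. Lemma~\ref{lem:prune} completes the proof of Theorem~\ref{thm:or}.

\section{\ncl parameterized by the number of blue edges}\label{sec:blue}

\begin{theorem}\label{thm:blue}
Let $k$ be the number of blue edges of a constraint graph.
\begin{enumerate}
\item[(i)] \ctoc has no compression of size $k^{O(1)}$ unless $\NP=\PSPACE$. It has a polynomial Turing kernel that makes at most $2k+1$ non-adaptive queries.
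\item[(ii)] \ctoe has a kernel with $O(k^4)$ vertices and edges, and a bounded-error randomized kernel with $O(k^3)$ vertices and edges. Unless $\NP=\PSPACE$, it has no compression of size $O(k^{2-\eps})$ for any $\eps>0$.
\end{enumerate}
\end{theorem}

The lower bounds are proved in Section~\ref{sec:bluelower} and the upper bounds in Sections~\ref{sec:shrink} and~\ref{sec:algorithms}. Both use the following gadget. A \emph{funnel} from vertices $w_1,\dots,w_j$ consists of new vertices $v_1,\dots,v_{j+1}$, red arcs $(v_{i+1},v_i)$ and $(w_i,v_i)$ for $i\le j$, and two red loops at $v_{j+1}$. Its \emph{root} is $v_1$. Every new vertex has in-weight exactly two, and every $w_i$ has a directed path to the root.

Note also that a red directed path or cycle ending at a vertex of in-weight at least three can be reversed, one arc at a time starting from its end. Afterwards its first vertex has in-weight at least three.

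\subsection{The lower bounds}\label{sec:bluelower}

\paragraph*{\ctoc.}
Given an instance of \lookup, apply Lemma~\ref{lem:machine} with a port $\pi_{i,c}$ for the condition $y_i=c$, for each $i\le\ell$ and $c\in\{0,1\}$. For each $b\in B$, add a directed red triangle with a red loop at each vertex, and let $t_b$ be one of its vertices. Replace the cap of $\pi_{i,c}$ by the root of a funnel from the vertices $t_b$ with $b_i\ne c$. Let $\Aini$ consist of $A_0$ and the new arcs. Let $\Atar$ arise from $\Aini$ by reversing all triangles.

Caps impose no condition, so every reconfiguration sequence restricts to one of the original network. Conversely, every sequence of the original network can be carried out while the new arcs stay fixed.

Suppose the pointer is not in $B$. Switch on all ports that agree with the pointer. Each $b\in B$ differs from the pointer in some position, so $t_b$ feeds a funnel whose root now has in-weight four. Reverse the path from $t_b$ to this root, then the triangle, and then the path again. After treating every $b$, return the network to $A_0$. We have reached $\Atar$.

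Suppose the pointer is some $b\in B$. Let $Z$ be the set of vertices in the triangle of $b$ and in the funnels fed by $t_b$. The ports of these funnels are never on. In $\Aini$, all vertices of $Z$ have in-weight two, and every red arc with tail in $Z$ has its head in $Z$. The first move on an edge incident with $Z$ would therefore leave a vertex of $Z$ with in-weight one. So the triangle is never reversed.

The graph has $k=O(s)$ blue edges, however large $B$ is. By Lemma~\ref{lem:prune}, a polynomial compression implies $\NP=\PSPACE$.

The same reduction shows that the kernel of size $2^{O(k)}$ implied by~\cite{HHIKMS} is probably optimal.

\begin{corollary}\label{cor:exp}
If \ctoc has a compression of size $2^{o(k)}$, then for every $\gamma>0$, unsatisfiability of 3-CNF formulas with $m$ clauses can be verified in nondeterministic time $O(2^{\gamma m})$.
\end{corollary}

\begin{proof}
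There is a machine of size $O(m)$ that counts through the assignments and stops at the first satisfying one, or at the last one if there is none. The reduction above takes time polynomial in $s$ and $|B|$, and has $k=O(m)$. Run Step~1 of Lemma~\ref{lem:prune} on the result of this machine, with $h$ the identity and $\ell=j$. A string can be deleted whenever $|\cL|$ exceeds the size of the compression. For any $\gamma'>0$ we thus obtain, in nondeterministic time $2^{O(\gamma'm)}$, a list of assignments containing the result. The formula is unsatisfiable if and only if no listed assignment satisfies it.
\end{proof}

\paragraph*{\ctoe.}
Split the pointer into halves of lengths $\lfloor\ell/2\rfloor$ and $\lceil\ell/2\rceil$. Apply Lemma~\ref{lem:machine} with a port $\pi_\alpha$ for each possible first half $\alpha$ and a port $\pi'_\gamma$ for each possible second half $\gamma$. For each $\gamma$, add a vertex $q_\gamma$ with a red loop, and let it produce a new wire $\xi_\gamma$. Replace the cap of $\pi_\alpha$ by the root of a funnel from the vertices $q_\gamma$ with $\alpha\gamma\notin B$. Replace the caps of the ports $\pi'_\gamma$ by gates computing $\bigvee_\gamma(\xi_\gamma\wedge\pi'_\gamma)$, whose output wire $e^*$ is absorbed by a cap. Initially all new wires are off, and the red edges of the new calls point to their input vertices.

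Suppose $e^*$ is on. Then $\xi_\gamma$ and $\pi'_\gamma$ are on for some $\gamma$. So $q_\gamma$ has received a red edge from the funnel of some $\pi_\alpha$ with $\alpha\gamma\notin B$. The vertices of this funnel had no spare in-weight, and $\pi_\alpha$ is the only edge that initially left it. Hence $\pi_\alpha$ is on, and $\alpha\gamma$ is the pointer. Conversely, if the pointer $\alpha\gamma$ is not in $B$, we switch on $\pi_\alpha$ and $\pi'_\gamma$, reverse the path from $q_\gamma$ to the root, and switch on $\xi_\gamma$ and the wires leading to $e^*$.

Here $k=O(s+\ell\sqrt N)=O(s\sqrt N)$. For $\eps\le1$ this gives $k^{2-\eps}=O(s^2N^{1-\eps/2})$, and Lemma~\ref{lem:prune} applies.

\subsection{Shrinking the red part}\label{sec:shrink}

Let $K$ be a set of edges containing all blue edges, and let $X$ be the set of their end vertices. Then $R=G-K$ is a red graph. Let $\cD(R)$ be the set of vectors $d\in\{0,1,2\}^X$ such that $R$ has an orientation with in-degree at least $d(x)$ at each $x\in X$, and at least two at all other vertices. For an orientation $\beta$ of $K$, let $d_\beta(x)$ be two minus the in-weight of $x$ under $\beta$, or zero if this is negative.

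We use the following fact from~\cite[Section~5]{HHIKMS}.
\begin{quote}
$(\dagger)$ If configurations $A$ and $A'$ agree on $K$, then by reversing edges of $R$ we can reach from $A$ a configuration with the same in-degrees in $R$ as $A'$.
\end{quote}
To see it, repeatedly take a vertex with larger in-degree than in $A'$ and reverse an entering arc that is not in $A'$.

\begin{lemma}\label{lem:demand}
Let $A$ be a configuration extending an orientation $\beta$ of $K$. A configuration extending $\beta'$ is reachable from $A$ if and only if there are orientations $\beta=\beta_0,\dots,\beta_j=\beta'$ of $K$ such that, for each $i\ge1$, $\beta_{i-1}$ and $\beta_i$ differ in one edge and $\max\{d_{\beta_{i-1}},d_{\beta_i}\}\in\cD(R)$. The maximum is taken coordinatewise.
\end{lemma}

\begin{proof}
When an edge of $K$ is reversed, the current orientation of $R$ meets both demand vectors. Conversely, take an orientation of $R$ that meets both. By $(\dagger)$ we can attain its in-degrees while keeping $\beta_{i-1}$, and then we can move to $\beta_i$.
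\end{proof}

It therefore suffices to preserve $\cD(R)$. We use the deterministic cut-covering lemma. In a digraph, an \emph{$(S',T')$-cut} is a set of nodes meeting all directed paths from $S'$ to $T'$; it may contain nodes of $S'\cup T'$.

\begin{theorem}[Koana and Kumabe~{\cite[Theorem~1.2]{KK}}]\label{thm:cover}
Given a digraph and disjoint node sets $S$ and $T$, one can compute in deterministic polynomial time a set of $O((|S|+|T|)^3)$ nodes that contains $S\cup T$ and a minimum $(S',T')$-cut for all $S'\subseteq S$ and $T'\subseteq T$.
\end{theorem}

\begin{proposition}\label{prop:shrink}
Given $R$, $X$ and an orientation $D$ of $R$ with in-degree at least two outside $X$, one can compute in polynomial time a red graph $R'$ with $X\subseteq V(R')$, with $O(|X|^4)$ vertices and edges, and with $\cD(R')=\cD(R)$.
\end{proposition}

\begin{proof}
The \emph{surplus} of a vertex is its in-degree in $D$ if it lies in $X$, and its in-degree minus two otherwise. We first observe:
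\begin{quote}
$(\ddagger)$ $d\in\cD(R)$ if and only if $D$ has a family of arc-disjoint directed paths from $X$, possibly of length zero, such that exactly $d(x)$ paths start at each $x\in X$ and the number ending at any vertex is at most its surplus.
\end{quote}
Reversing such paths gives an orientation witnessing $d$. For the converse, apply flow decomposition to the arcs on which a witnessing orientation differs from $D$.

\emph{Step 1: a digraph.} Let $U=\{x^1,x^2:x\in X\}$, and let $W$ be a set of $|U|$ further nodes. The digraph $H$ has these nodes, one node for each non-loop arc of $D$, and one node for each unit of surplus. For each vertex $v$, we put an arc from every node \emph{arriving} at $v$ to every node \emph{departing} from $v$. The arriving nodes are the arcs with head $v$, together with $v^1,v^2$ if $v\in X$. The departing nodes are the arcs with tail $v$ and the surplus units of $v$. Finally, we put an arc from every surplus unit to every node of $W$.

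Call a set of nodes \emph{linked} if its members are the starting points of node-disjoint paths to $W$. In any digraph, the linked sets are the independent sets of a matroid, called a gammoid (see~\cite{KW14}). By $(\ddagger)$, $d\in\cD(R)$ if and only if $\{x^i:i\le d(x)\}$ is linked in $H$. The nodes $x^1$ and $x^2$ are interchangeable.

\emph{Step 2: few nodes.} Apply Theorem~\ref{thm:cover} to $H$, $U$ and $W$, obtaining a set $Z$. Let $H_1$ have node set $Z$, with an arc between distinct nodes whenever $H$ has a path from the first to the second with no internal node in $Z$. A subset of $Z$ is a $(U',W)$-cut in $H_1$ exactly when it is one in $H$. By Menger's theorem, $H$ and $H_1$ have the same linked subsets $U'\subseteq U$.

\emph{Step 3: few arcs.} Process the nodes $v\notin W$ one at a time. In the current digraph $J$, find a largest set $I$ of out-neighbors of $v$ that is linked in $J-v$. Delete the other arcs leaving $v$, and call the result $J'$. Note that $|I|\le|W|$.

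Suppose some $U'\subseteq U$ is linked in $J$ but not in $J'$. Among the minimum $(U',W)$-cuts $C$ of $J'$, choose one for which the set $Y$ of nodes that reach $W$ in $J'-C$ is smallest. Since $|C|<|U'|$, there is a path from $U'$ to $W$ in $J-C$. It uses a deleted arc $(v,w)$, and we have $w\in Y$ and $v\notin C\cup Y$. It follows that $I\cap Y=\emptyset$, so $C$ meets every path from $I$ to $W$ in $J'$. Hence $C\cup I$ has rank at most $|C|$ in the gammoid of $J-v=J'-v$. By the choice of $I$, the node $w$ is spanned by $I$. So $C\cup\{w\}$ is not linked in $J'-v$.

On the other hand, $C\cup\{w\}$ is linked in $J'$. Otherwise some cut $C'$ of size at most $|C|$ would separate it from $W$. Then $C'$ would be a minimum $(U',W)$-cut, and the nodes reaching $W$ in $J'-C'$ would lie in $Y\setminus\{w\}$, contrary to the choice of $C$. The paths linking $C\cup\{w\}$ lie in $C\cup Y$, so they avoid $v$. This is a contradiction.

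The final digraph $H_2$ thus has $O(|X|^3)$ nodes, $O(|X|^4)$ arcs, and the same linked subsets of $U$ as $H$.

\emph{Step 4: back to red edges.} The graph $R'$ contains $X$ and a vertex $e_z$ for each node $z$ of $H_2$. The vertex $e_z$ has two red loops if $z\in W$, and one otherwise. It has exactly one further entering arc. If $z\in\{x^1,x^2\}$, this arc comes from $x$. Otherwise it comes from the root of a funnel from the vertices $e_{z'}$, where $z'$ ranges over the in-neighbors of $z$.

In this orientation the surplus is one at $e_z$ for $z\in W$, and zero elsewhere. Only one non-loop arc enters $e_z$. So arc-disjoint paths from $X$ to the surplus correspond to node-disjoint paths from $U$ to $W$ in $H_2$, and conversely. Applying $(\ddagger)$ to $R'$ gives $\cD(R')=\cD(R)$.
\end{proof}

\subsection{The kernels}\label{sec:algorithms}

\paragraph*{\ctoe.}
Let $K$ consist of the blue edges and $e^*$, so $|X|\le2k+2$. Replace $R$ by the graph $R'$ of Proposition~\ref{prop:shrink}. Let $\beta$ be the restriction of $\Aini$ to $K$. Since $d_\beta\in\cD(R')$, a flow computation extends $\beta$ to a configuration of the new graph. By Lemma~\ref{lem:demand}, $e^*$ is movable in the new instance exactly when it is movable in the old one. The new graph has $O(k^4)$ vertices and edges.

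For the randomized kernel we use~\cite[Corollary~1]{KW14}. Applied to $H_2$, it computes in randomized polynomial time, with any fixed error probability, a $|W|\times|U|$ matrix that represents the linked subsets of $U$ and has entries of $O(|U|+\log|V(H_2)|)=O(k)$ bits. From this matrix, membership in $\cD(R)$ is decided by a rank computation in space $O(k^3)$. By Lemma~\ref{lem:demand} and Savitch's theorem, the whole instance can then be decided in space $O(k^3)$. Apply Lemma~\ref{lem:machine} to this computation, with one port for the answer. The result is an instance of \ctoe with $O(k^3)$ vertices and edges, whose target is the port.

\paragraph*{\ctoc.}
Let $K$ be the set of blue edges. We claim that $\Atar$ is reachable if and only if
\begin{enumerate}
\item[(1)] some reachable configuration agrees with $\Atar$ on $K$, and
\item[(2)] every red edge on which $\Aini$ and $\Atar$ differ is movable.
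\end{enumerate}
Both conditions are necessary. If they hold, then by $(\dagger)$ we can reach a configuration $A$ with the same blue arcs and the same red in-degrees as $\Atar$. The arcs on which $A$ differs from $\Atar$ form arc-disjoint red directed cycles. Each of these arcs is movable, because $\Aini$ differs on it from $A$ or from $\Atar$. By~\cite[Section~5.3]{HHIKMS}, if all arcs of a red directed cycle are movable, then the configuration with just this cycle reversed is reachable. Reversing the cycles one after another proves the claim.

Lemma~\ref{lem:demand} and Proposition~\ref{prop:shrink} reduce (1) to one question of size $O(k^4\log k)$. For (2), call a vertex \emph{loose} if it has in-weight at least three in some reachable configuration. A non-loop red arc of $\Aini$ is movable exactly when its head is loose, and in that case its tail is loose too. Now let $v\notin X$ be a loose vertex of in-weight two in $\Aini$. It first attains in-weight three through the reversal of a red arc of $\Aini$ leaving $v$, and the head of this arc had in-weight at least three earlier. By induction, the head $u$ of a non-loop red arc is loose if and only if $\Aini$ has a red directed path, possibly of length zero, from $u$ to a vertex of initial in-weight at least three or to a loose vertex of $X$.

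Any vertex of $X$ at the end of such a path is the head of a non-loop red arc of $\Aini$. One \ctoe question about that arc decides whether the vertex is loose. So at most $|X|\le2k$ questions, each kernelized as above, determine all movable red edges. All $2k+1$ questions are non-adaptive, have size $k^{O(1)}$, and belong to problems in $\PSPACE$. Since \ctoc is $\PSPACE$-complete~\cite{HD}, they can be posed as instances of \ctoc of size $k^{O(1)}$. This completes the proof of Theorem~\ref{thm:blue}.

\section{Conclusion}\label{sec:conclusion}

Assuming $\NP\ne\PSPACE$, it is now known for each of the four parameters of~\cite{HHIKMS}, and for both versions of \ncl, whether a polynomial kernel exists. The only exception to existence is \ctoc parameterized by the number of blue edges. For \orsc vertices the optimal exponent is two.

For \ctoe parameterized by the number of blue edges, we have only placed the optimal exponent between two and four, with an upper bound of three if randomization is allowed. By Lemma~\ref{lem:demand}, a kernel with exponent two would follow from an efficiently computable representation of gammoids on $k$ elements by digraphs with $k^{2+o(1)}$ arcs. For acyclic digraphs, $O(k^2)$ nodes are known to suffice~\cite{HLW}. We do not know whether a comparable bound holds for the number of arcs, or for digraphs with cycles.

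\end{document}
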